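# On Polynomial Integrals of the Unbalanced Suslov Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Bertrand–Darboux problem for the Suslov rigid body whose constraint axis is not a principal axis of inertia. An additional quadratic integral exists exactly when the inertia tensor satisfies the Hess condition and the potential separates in certain twisted spherical coordinates. This gives a new family of potentials with two arbitrary functions. An integral of any degree forces an odd resonance of the inertia tensor and, for potentials on the whole sphere, excludes nondegenerate saddles off the equator. Among analytic potentials $V(\gamma_1,\gamma_2)$ on the sphere, only constants admit such an integral.

## 1 Introduction

Consider a rigid body with a fixed point whose angular velocity $\omega$ must stay orthogonal to a unit vector $a$ attached to the body. It obeys Suslov's equations
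$$
\mathbf I\dot\omega=\mathbf I\omega\times\omega+\gamma\times\frac{\partial V}{\partial\gamma}+\lambda a,\qquad \dot\gamma=\gamma\times\omega,\qquad(\omega,a)=0. \tag{1.1}
$$
Here $\mathbf I$ is the inertia tensor, $\gamma$ the unit Poisson vector, $V(\gamma)$ the potential and $\lambda$ the reaction. We use body frames with $e_3=a$. The energy $H=\frac12(\mathbf I\omega,\omega)+V$ is conserved on the phase space $S^2\times\mathbb R^2$. A second integral confines the motion to surfaces, and together with an invariant measure it gives integrability by the Euler–Jacobi theorem [10].

The approach of Bertrand and Darboux [4] is to take this integral polynomial in the velocities and derive equations for the potential. Below, $V$ is $C^\infty$ on a connected open set $\mathcal U\subset S^2$. An *additional integral* is a first integral that is polynomial in $\omega$, has $C^\infty$ coefficients on $\mathcal U$, and is not a polynomial in $H$.

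Tsiganov [15] treated the case in which $a$ is an eigenvector of $\mathbf I$. He showed that a quadratic integral exists if and only if $V(\gamma_1,\gamma_2)$ solves the planar Bertrand–Darboux equation; see also [5]. In that case a change of time turns the motion on each hemisphere into that of a particle in the plane, so planar integrals of higher degree carry over as well [2, 7].

If $a$ is not an eigenvector, we call the body *unbalanced*, and this reduction is not available. Fedorov, Maciejewski and Przybylska [8] and Borisov, Kilin and Mamaev [3] found an integral of degree $p$ for the free body when, in some frame,
$$
I_{12}=I_{13}=0,\qquad I_{22}(I_{11}-I_{22})=p^2I_{23}^2,\qquad p=1,3,5,\dots \tag{1.2}
$$
We call such unbalanced bodies *resonant*. For $p=1$, (1.2) is the Hess condition, and the integral survives in a suitably directed gravity field [1, 2]. Further cases, non-integrability results and tensor invariants appear in [12, 13, 14, 16]. To our knowledge, the potentials that admit an additional integral have not been classified for an unbalanced body, even in degree two.

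Our aim is to remove the eigenvector assumption of [15] and, as far as we can, the restriction on the degree.

- Section 2 shows that a non-resonant unbalanced body has no additional integral, whatever the potential, the domain and the degree.
- Section 3 finds all potentials with an additional integral of degree at most two.
- Section 4 gives obstructions, valid in every degree, for potentials on the whole sphere.
- Section 5 completes the classification in every degree for analytic potentials $V(\gamma_1,\gamma_2)$ on the sphere.

For resonant bodies with other potentials and integrals of degree at least three, we obtain necessary conditions only.

## 2 Integrals of the free motion

From now on the body is unbalanced. For $\xi\in\mathbb C^3$, let $L_\xi$ be differentiation along the vector field $\gamma\times\xi$ on the sphere. These operators represent $so(3)$, and the Casimir operator is the spherical Laplacian $\Delta$.

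Choose a basis $\xi_1,\xi_2$ of $a^\perp$ with
$$
(\mathbf I\xi_1,\xi_2)=0,\qquad(\mathbf I\xi_1,\xi_1)=(\mathbf I\xi_2,\xi_2)=\mu,\qquad(\mathbf I\xi_1,a)=0 .
$$
Then $(\mathbf I\xi_2,a)\ne0$. Multiplying both vectors by a real factor, we arrange that $(\mathbf I\xi_2,a)(\xi_1\times\xi_2,a)=-\mu$. Dividing $\mathbf I$, $V$ and $\lambda$ by $\mu$, we may take $\mu=1$.

Put $\omega=u\xi_1+v\xi_2$, $X=L_{\xi_1}$ and $Y=L_{\xi_2}$. Projecting (1.1) on $\xi_1$ and $\xi_2$ gives the vector field
$$
\Gamma=\Gamma_0-(XV)\partial_u-(YV)\partial_v,\qquad \Gamma_0=uX+vY+v^2\partial_u-uv\,\partial_v, \tag{2.1}
$$
with $H=\frac12(u^2+v^2)+V$. The field $\Gamma$ reverses parity in $(u,v)$, so the even and odd parts of an integral are integrals.

We have $(\xi_1,\xi_2)=0$ exactly when $I_{12}=I_{13}=0$ in some frame. The frame and the sign of $\xi_2$ can then be chosen so that
$$
\xi_1=de_1,\qquad \xi_2=be_2,\qquad d=-\frac{I_{22}}{I_{23}}>0,\qquad b=\frac{\sqrt{I_{11}I_{22}}}{|I_{23}|}, \tag{2.2}
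$$
and the Poisson equations become
$$
\dot\gamma_1=-bv\gamma_3,\qquad\dot\gamma_2=du\gamma_3,\qquad\dot\gamma_3=bv\gamma_1-du\gamma_2 . \tag{2.3}
$$
Thus (1.2) means that $(\xi_1,\xi_2)=0$ and $b^2-d^2=p^2$.

### 2.1 Leading terms

The homogeneous part $F_n$ of highest degree in an integral satisfies $\Gamma_0F_n=0$. This Killing-type equation is of finite type; compare [6]. We need the following precise form of that property.

**Lemma 1.** *If $F_n=\sum_j f_ju^{n-j}v^j$ satisfies $\Gamma_0F_n=0$ on $\mathcal U$, then the $f_j$ are polynomials in $\gamma$.*

*Proof.* With $f_j=0$ for $j<0$ and $j>n$, the equation reads
$$
(X-j)f_j+Yf_{j-1}+(n-j+2)f_{j-2}=0,\qquad j=0,\dots,n+1. \tag{2.4}
$$
Let $M$ be the complex span of all functions $L_{\eta_1}\cdots L_{\eta_k}f_j$, filtered by $k$. The associated graded space is a module over the polynomial ring in the symbols $\bar X,\bar Y,\bar L_a$, generated by the classes $\bar f_j$.

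By (2.4), $\bar X\bar f_j+\bar Y\bar f_{j-1}=0$. Induction from either end gives $\bar X^{j+1}\bar f_j=0$ and $\bar Y^{n+1-j}\bar f_j=0$. Now $\bar\Delta-\bar L_a^2$ is a quadratic form in $\bar X,\bar Y$, so the graded module is finitely generated over $\mathbb C[\bar\Delta]$. Hence $M$ is finitely generated over $\mathbb C[\Delta]$.

The space $M\otimes_{\mathbb C[\Delta]}\mathbb C(\Delta)$ is therefore a finite-dimensional representation of $sl_2$ over the field $\mathbb C(\Delta)$. The Casimir acts on it by a transcendental scalar. In finite-dimensional representations its eigenvalues are rational, so this space is zero. Thus $M$ is a torsion module and $\dim M<\infty$.

Let $M'$ be an irreducible summand of $M$. Evaluation at a point $\gamma^0$ is a functional on $M'$ that is annihilated by $L_{\gamma^0}$, and it is nonzero for some $\gamma^0$. So $M'$ has integer spin, and the $SO(3)$-orbit of this functional defines an equivariant map $S^2\to M'^*$. On $\mathcal U$ this map coincides with evaluation, because both solve the same linear differential equations along curves. Hence $M'$ consists of spherical harmonics. ∎

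We next recall the integral of [3, 8], with a short derivation. Let the body be resonant. On the circle $u^2+v^2=1$ put
$$
\mathbf N=\bigl(P_1(u),\,vP_2(u),\,vP_3(u)\bigr).
$$
The function $(\mathbf N,\gamma)$ is conserved by $\Gamma_0$ if $\dot{\mathbf N}=\mathbf N\times\omega$, that is, if
$$
P_1'=-bP_3,\qquad TP_2=du\,P_3,\qquad TP_3=bP_1-du\,P_2,\qquad T=(1-u^2)\partial_u-u. \tag{2.5}
$$

Since $Tu^k=ku^{k-1}-(k+1)u^{k+1}$, the first two equations determine an odd polynomial $P_1$ and an even polynomial $P_2$ from any even polynomial $P_3$. For $P_3=u^k$, the coefficient of $u^{k+1}$ in $TP_3-bP_1+duP_2$ is
$$
\frac{p^2-(k+1)^2}{k+1}.
$$
It vanishes exactly at $k=p-1$. So (2.5) has a solution with $\deg P_3=p-1$ and $\deg P_1=p$. The length of $\mathbf N$ is constant, and we normalize $P_1(1)=1$, so that $|\mathbf N|=1$.

Homogenizing $(\mathbf N,\gamma)$ with $u^2+v^2$ gives an integral $J$ of $\Gamma_0$ of degree $p$. We write
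$$
K_0(\gamma,\theta)=J(\gamma;\cos\theta,\sin\theta).
$$
This is a trigonometric polynomial in $\theta$ of degree exactly $p$, and
$$
K_0(\gamma,0)=\gamma_1,\qquad K_0(\gamma,\theta+\pi)=-K_0(\gamma,\theta).
$$

**Lemma 2.** *Let $F_n$ be homogeneous of degree $n$ with $\Gamma_0F_n=0$. Then either $F_n$ is a constant multiple of $(u^2+v^2)^{n/2}$, or the body is resonant and $F_n=\Phi(K_0)$ on the unit circle. In the second case $\Phi$ is a nonconstant polynomial with the parity of $n$, and $p\deg\Phi\le n$.*

*Proof.* By Lemma 1, $F_n$ is defined on the whole sphere. On the unit circle $\Gamma_0$ equals
$$
D=\cos\theta\,X+\sin\theta\,Y-\sin\theta\,\partial_\theta .
$$
Let $a_re^{ir\theta}$ be the highest harmonic of $F_n$. If $r=0$, then $XF_n=YF_n=0$, which is the first case.

If $r>0$, the coefficient of $e^{i(r+1)\theta}$ in $DF_n=0$ gives $(X-iY)a_r=ra_r$. On polynomials, the eigenvalues of $L_\xi$ are integer multiples of $\sqrt{-(\xi,\xi)}$. Therefore
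$$
|\xi_2|^2-|\xi_1|^2+2i(\xi_1,\xi_2)
$$
is a positive real number. So (2.2) applies, and $b^2-d^2=p^2$ for some real $p>0$.

By (2.4), $Xf_0=0$, so $f_0=\Phi(\gamma_1)$ for a polynomial $\Phi$. The orbits with $0<\theta<\pi$ have $u=\tanh t$ and $v=\operatorname{sech}t$. By (2.3), the limits $\gamma_1(\pm\infty)=(\nu_\pm,\gamma(0))$ exist, where $\nu_\pm$ are unit vectors independent of $\gamma(0)$. The value of $F_n$ on such an orbit is
$$
\Phi\bigl((\nu_+,\gamma(0))\bigr)=(-1)^n\Phi\bigl((\nu_-,\gamma(0))\bigr). \tag{2.6}
$$
Thus $\Phi$ determines $F_n$, and $\Phi$ is nonconstant because $r>0$. Identity (2.6) then forces $\nu_+=\pm\nu_-$.

The angle between $\nu_+$ and $\nu_-$ was computed in [8]; we rederive it in our variables. Put
$$
\gamma_1=|A|^2-|B|^2,\qquad \gamma_2+i\gamma_3=2v^{id}\bar AB .
$$
Then (2.3) follows from
$$
\dot A=\tfrac{ib}2v^{1+id}B,\qquad \dot B=\tfrac{ib}2v^{1-id}A .
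$$
In the variable $x=(1+u)/2$ this gives
$$
x(1-x)A''+(1-id)\left(\tfrac12-x\right)A'+\tfrac{b^2}4A=0 .
$$
The solution $A={}_2F_1\left(\frac{p-id}2,\frac{-p-id}2;\frac{1-id}2;x\right)$ has $\gamma_1(-\infty)=1$. Gauss's summation formula at $x=1$ yields
$$
(\nu_+,\nu_-)=2\,\frac{\cos^2(\pi p/2)}{\cosh^2(\pi d/2)}-1 .
$$
This equals $\pm1$ only if $p$ is an odd integer, so the body is resonant.

Finally, $F_n$ and $\Phi(K_0)$ are integrals that agree at $\theta=0$, so they coincide. The statements about $\Phi$ follow by comparing parities and highest harmonics. ∎

Given an additional integral, subtract multiples of powers of $H$ until its leading term is not proportional to a power of $u^2+v^2$. Lemma 2 then gives the following.

**Proposition 1.** *If an unbalanced body has an additional integral, for any potential on any domain $\mathcal U$, then it is resonant and the integral has degree at least $p$. The integral can be chosen even or odd, with leading term $\Phi(K_0)$ on the unit circle and $\Phi$ nonconstant.*

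## 3 Bertrand–Darboux type equation

By Proposition 1, an additional integral of degree at most two requires $p=1$. In this case $b^2=1+d^2$ and
$$
J=u\gamma_1+v\,\frac{d\gamma_2-\gamma_3}{b}=d\,(\mathbf I\omega,\gamma).
$$
The unit vector $c=\mathbf I^{-1}a/|\mathbf I^{-1}a|$ equals $(0,1,d)/b$. Introduce spherical coordinates $(\chi,\varphi)$ with pole $c$, and a twisted longitude $\psi$:
$$
\cos\chi=\frac{\gamma_2+d\gamma_3}{b},\qquad \sin\chi\sin\varphi=\gamma_1,\qquad\sin\chi\cos\varphi=\frac{d\gamma_2-\gamma_3}{b},
$$
$$
\tan\frac\psi2=e^{\chi/d}\tan\frac\varphi2 . \tag{3.1}
$$
For each $\chi$, the map $\varphi\mapsto\psi$ is an analytic diffeomorphism of the circle. So $(\chi,\psi)$ are coordinates on $S^2\setminus\{\pm c\}$.

**Proposition 2.** *For an unbalanced body, and in a small neighbourhood of any point other than $\pm c$, the following are equivalent.*

1. *There is an additional integral of degree at most two.*
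2. *Condition (1.2) holds with $p=1$, and*
$$
\frac{\partial^2}{\partial\chi\,\partial\psi}\bigl(V\sin^2\chi\bigr)=0. \tag{3.2}
$$
3. *Condition (1.2) holds with $p=1$, and for some functions $f$ and $g$*
$$
V=f(\chi)+\frac{g(\psi)}{\sin^2\chi}. \tag{3.3}
$$

*The additional integral is then*
$$
H_2=(\mathbf I\omega,\gamma)^2+2I_{11}\,g(\psi). \tag{3.4}
$$
*The integrals of degree at most two are spanned by $1$, $H$, $H_2$ and, when $g$ is constant, $(\mathbf I\omega,\gamma)$.*

*Proof.* By Lemma 2, the odd part of an integral of degree at most two is a multiple of $J$. Up to a multiple of $H$, its even part is either constant or proportional to $J^2+U(\gamma)$. If $J$ is an integral, so is $J^2$. It therefore suffices to decide when $J^2+U$ is conserved.

In the coordinates $(\chi,\varphi)$, equations (2.3) give
$$
X=d(\cos\varphi\,\partial_\chi-\cot\chi\sin\varphi\,\partial_\varphi),\qquad
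Y=\partial_\varphi-d(\sin\varphi\,\partial_\chi+\cot\chi\cos\varphi\,\partial_\varphi).
$$
Rotate this frame, setting
$$
Z_1=\sin\varphi\,X+\cos\varphi\,Y=(\cos\varphi-d\cot\chi)\,\partial_\varphi,
$$
$$
Z_2=\cos\varphi\,X-\sin\varphi\,Y=d\,\partial_\chi-\sin\varphi\,\partial_\varphi .
$$
By (3.1), $Z_2\psi=0$. In the coordinates $(\chi,\psi)$ we thus have $Z_2=d\,\partial_\chi$ and $Z_1=m\,\partial_\psi$. The function
$$
m=-\frac{b\gamma_3}{\sin\chi}\,\frac{\partial\psi}{\partial\varphi}
$$
vanishes only on the equator $\gamma_3=0$.

Put $\alpha=u\sin\varphi+v\cos\varphi$ and $\beta=u\cos\varphi-v\sin\varphi$. Then
$$
uX+vY=\alpha Z_1+\beta Z_2,\qquad J=\alpha\sin\chi,\qquad\Gamma J=-\sin\chi\,Z_1V .
$$
Consequently
$$
\Gamma(J^2+U)=\alpha\,m\,\partial_\psi\bigl(U-2V\sin^2\chi\bigr)+\beta\,d\,\partial_\chi U .
$$
This vanishes if and only if $U=2g(\psi)$ and $V\sin^2\chi-g(\psi)$ depends only on $\chi$. That is (3.3), which is locally equivalent to (3.2).

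Since $I_{11}d^2=\mu=1$, we have $J^2+2g=d^2H_2$. Formulas (3.3) and (3.4) keep their form when the factor $\mu$ is restored. Finally, $J$ itself is conserved exactly when $\partial_\psi V=0$. ∎

For smooth $2\pi$-periodic $g$, the potential (3.3) and its integral are smooth on the sphere without the two poles $\pm c$. All the curves $\psi=\text{const}$ end at these poles. So if the integral is continuous at a pole, $g$ is constant.

In particular, on the whole sphere an additional integral of degree at most two exists exactly when $p=1$ and $V$ is a function of $(c,\gamma)$. This is the Hess case of [1, 2], with an arbitrary axisymmetric potential in place of gravity.

The potentials with nonconstant $g$ appear to be new. They do not come from restricting an unconstrained top to its Hess manifold: we have $\frac{d}{dt}(\mathbf I\omega,\gamma)=\lambda\gamma_3$, so their reaction $\lambda$ does not vanish identically.

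For all of (3.3), the polar angle is found by a quadrature. Indeed $\dot\chi=d\beta$, and so, with $\mu=1$,
$$
\dot\chi^2=d^2\left(2H-2f(\chi)-\frac{d^2H_2}{\sin^2\chi}\right).
$$
We do not claim a quadrature for $\psi$.

## 4 Potentials on the whole sphere

In this section and the next, $\mathcal U=S^2$ and the degree is arbitrary. A *brake orbit* is an orbit that passes through a state with $\omega=0$. Our obstructions rest on the following fact, which has no counterpart when $a$ is a principal axis.

**Proposition 3.** *If an unbalanced body has an additional integral on $S^2$, then it has a nonzero polynomial integral $W$, even or odd, that vanishes identically at $\omega=0$. Hence $W$ vanishes on all brake orbits.*

*Proof.* Take $F$ as in Proposition 1. If $F$ is odd, put $W=F$. Suppose that $F$ is even, of degree $n$, so that $\Phi$ is even.

On the level $H=1/(2\varepsilon)$ use the coordinates $(\gamma,\theta)$, where $\theta=\arg(u+iv)$. There $u^2+v^2=(1-2\varepsilon V)/\varepsilon$. The function
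$$
\tilde F=\varepsilon^{n/2}F=\Phi(K_0)+O(\varepsilon)
$$
is polynomial in $\varepsilon$ and is annihilated by
$$
D_\varepsilon=D+\frac{\varepsilon}{1-2\varepsilon V}\,(\sin\theta\,XV-\cos\theta\,YV)\,\partial_\theta .
$$

*Step 1: division.* Let $\mathcal O=\{|K_0|<1\}\subset S^2\times S^1$. On $\mathcal O$ the function $K_0$ is a submersion, and its levels $T_k$ are tori. As described in [2], each $T_k$ contains two closed orbits of $D$, at $\theta=0$ and $\theta=\pi$. Every other orbit in $T_k$ accumulates on both. So a continuous integral of $D$ on $T_k$ is constant.

We claim the following. If $G,R\in C^\infty(\mathcal O)$ and $DG=\Lambda(K_0)R$ for a nonzero polynomial $\Lambda$, then
$$
G=\Psi(K_0)+\Lambda(K_0)\hat G,\qquad D\hat G=R, \tag{4.1}
$$
with $\Psi$ a polynomial and $\hat G$ smooth.

If $\Lambda$ has no zero in $(-1,1)$, take $\hat G=G/\Lambda(K_0)$. Otherwise write $\Lambda(k)=(k-k_1)\Lambda_1(k)$ with $|k_1|<1$. Then $G$ is constant on $T_{k_1}$, so $G=\text{const}+(K_0-k_1)G_1$, where $G_1$ is smooth and $DG_1=\Lambda_1(K_0)R$. The claim follows by induction on $\deg\Lambda$.

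*Step 2: normal form.* There are formal series
$$
K=K_0+\sum_{j\ge1}\varepsilon^jK_j,\qquad \Phi_\varepsilon=\Phi+\sum_{j\ge1}\varepsilon^j\Phi_j
$$
such that
$$
D_\varepsilon K=0,\qquad\tilde F=\Phi_\varepsilon(K). \tag{4.2}
$$
Here the $K_j\in C^\infty(\mathcal O)$ are odd under $\theta\mapsto\theta+\pi$, and the $\Phi_j$ are even polynomials.

To construct them, suppose that the truncated series satisfy
$$
D_\varepsilon K=\varepsilon^jR+\cdots,\qquad \tilde F-\Phi_\varepsilon(K)=\varepsilon^jG+\cdots .
$$
Applying $D_\varepsilon$ to the second relation gives $DG=-\Phi'(K_0)R$. By (4.1),
$$
G=\Psi(K_0)+\Phi'(K_0)\hat G,\qquad D\hat G=-R .
$$
The shift by $\pi$ changes the sign of $D_\varepsilon$ and preserves $G$ and $R$. Averaging over this shift makes $\Psi$ even and $\hat G$ odd. Now take $\Phi_j=\Psi$ and $K_j=\hat G$.

*Step 3: an algebraic relation.* Call $\gamma$ *regular* for a finite set $S\subset(-1,1)$ if $\{\gamma\}\times S^1\subset\mathcal O$ and all zeros of $K_0(\gamma,\cdot)-k$, $k\in S$, are simple. By Sard's theorem for the projections $T_k\to S^2$, almost every $\gamma$ is regular.

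Take $\gamma$ regular for $\{0\}$. The odd function $K_0(\gamma,\cdot)$ has a simple zero, which extends to a formal root $\theta(\varepsilon)$ of $K$. By (4.2) and the evenness of $\Phi_\varepsilon$, at this root
$$
\tilde F=\Phi_\varepsilon(0),\qquad\partial_\theta\tilde F=0 .
$$
Thus $\Phi_\varepsilon(0)$ is a critical value of a nonconstant trigonometric polynomial with coefficients in $\mathbb R[\varepsilon]$. It is therefore algebraic over $\mathbb R(\varepsilon)$. Choose a nonzero real polynomial $Q$ such that
$$
\Theta(\varepsilon,k)=Q\left(\frac1{2\varepsilon},\ \varepsilon^{-n/2}\Phi_\varepsilon(k)\right)
$$
vanishes at $k=0$, and put $W=Q(H,F)$.

The series $\Theta$ is even in $k$. It is not zero, because $\Phi_\varepsilon(k)$ takes infinitely many values as $k$ varies. Write $\Theta=\varepsilon^l(\Theta_0(k)+O(\varepsilon))$, where $\Theta_0$ is a nonzero polynomial. On the energy level we have $W=\Theta(\varepsilon,K)$, so $W\ne0$.

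*Step 4: counting zeros.* Let $S$ be the set of zeros of $\Theta_0$ in $(-1,1)$, and fix $\gamma$ regular for $S$. We count the distinct zeros of $W(\gamma;u,v)$ on a large circle in the $(u,v)$-plane.

By the Newton–Puiseux theorem, they correspond to the real Puiseux series $\theta(\varepsilon)$, taken modulo $2\pi$, that solve $K=k(\varepsilon)$. Here $k(\varepsilon)$ runs over the real Puiseux roots of $\Theta$ with $|k(0)|<1$. By Weierstrass preparation these roots form a finite set. This set contains $0$ and is invariant under $k\mapsto-k$.

For each root, the number of solutions equals the number of zeros of $K_0(\gamma,\cdot)-k(0)$. This number is even, and it is the same for $k$ and $-k$. For the root $k=0$ it is twice an odd number, because $K_0$ is odd under $\theta\mapsto\theta+\pi$. So the total is twice an odd number.

Let $W_0$ be the product of the distinct real irreducible factors of $W(\gamma;\cdot)$. Since $W$ is even, $W_0$ is even or odd. On large circles the zeros of $W_0$ are simple. Indeed, an irreducible factor that divides its own $\theta$-derivative has a bounded real zero set, and any other factor has finitely many common zeros with $\partial_\theta W_0$.

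So $W_0$ changes sign an odd number of times along half of a large circle. Hence $W_0$ is odd, and $W(\gamma;0,0)=0$. This holds for almost every $\gamma$, and by continuity for all $\gamma$. ∎

By Lemma 1, the leading term of $W$ is a nonzero polynomial in $\gamma,u,v$. So the Taylor series of $W$ at any point $(\gamma^0,0)$ is nonzero.

**Proposition 4.** *Suppose that an unbalanced body has an additional integral on $S^2$. Then it is resonant, and in the frame (2.2) the following hold.*

1. *On every circle $\gamma_1=\text{const}$,*
$$
\oint(d\gamma_2-\gamma_3)\,YV\,ds=0. \tag{4.3}
$$
2. *At every nondegenerate critical point of $V$ with $\gamma_3\ne0$, the ratio of the eigenvalues $s_1,s_2$ of*
$$
\begin{pmatrix}X^2V&XYV\\ YXV&Y^2V\end{pmatrix}
$$
*is the square of a rational number. In particular, $V$ has no nondegenerate saddle off the equator.*

*Proof.* (1) Write the integral of Proposition 1 as $F=F_n+F_{n-2}+\cdots$. Then
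$$
\Gamma_0F_{n-2}=XV\,\partial_uF_n+YV\,\partial_vF_n .
$$
Equations (2.5) at $u=1$ give $P_3(1)=-b/(1+d^2)$ and $P_2(1)=-dP_3(1)$. So at $(u,v)=(1,0)$,
$$
XF_{n-2}=n\Phi(\gamma_1)\,XV+\frac{b\,\Phi'(\gamma_1)}{1+d^2}\,(d\gamma_2-\gamma_3)\,YV .
$$
The circles $\gamma_1=\text{const}$ are the orbits of $X$. Integration over them gives (4.3) wherever $\Phi'\ne0$, and hence everywhere.

(2) Off the equator, $X$ and $Y$ are independent. In suitable local coordinates the linearization at the equilibrium is $\dot q_j=w_j$, $\dot w_j=-s_jq_j$. The lowest-order Taylor term of $W$ is a nonzero polynomial integral of this linear system, and it vanishes at $w=0$.

The functions $w_j\pm\sqrt{-s_j}\,q_j$ are eigenfunctions with eigenvalues $\pm\sqrt{-s_j}$. If $s_1/s_2$ is not a rational square, every polynomial integral is therefore a polynomial in $w_1^2+s_1q_1^2$ and $w_2^2+s_2q_2^2$. No nonzero polynomial of this kind vanishes at $w=0$. ∎

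For example, the Clebsch–Tisserand potential, a nonzero multiple of $(\mathbf I\gamma,\gamma)$, is integrable when $a$ is a principal axis [9, 10]. It has no additional integral for any unbalanced body.

To see this, note that the body must be resonant, and that (4.3) reduces to $dI_{23}+I_{11}-I_{33}=0$. This says $I_{11}=I_{22}+I_{33}$. The principal moments are then distinct, and the middle axis lies in the $(e_2,e_3)$-plane. Since $I_{23}\ne0$, this axis is not $e_2$. It thus gives a nondegenerate saddle off the equator, contrary to part 2.

## 5 Potentials independent of $\gamma_3$

When $a$ is a principal axis, every planar polynomial potential with a polynomial integral gives a potential $V(\gamma_1,\gamma_2)$ with such an integral [2, 15]. For an unbalanced body no nonconstant potential of this kind has one.

**Proposition 5.** *Let $V$ be real-analytic on $S^2$ and even in $\gamma_3$. An unbalanced body has an additional integral on $S^2$, of any degree, if and only if it is resonant and $V$ is constant.*

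*Proof.* If the body is resonant and $V$ is constant, $J$ is an additional integral. Conversely, suppose that there is an additional integral and that $V$ is nonconstant. The body is resonant by Proposition 1. Let $W$ be the integral from Proposition 3.

Put $q=(\gamma_2/d,-\gamma_1/b)$, $z=\gamma_3$, $w=(u,v)$ and $\nu=-(d^2q_1,b^2q_2)$. The equator becomes the ellipse
$$
z^2=1-d^2q_1^2-b^2q_2^2=0,
$$
and $\nu$ is normal to it. The potential is analytic in $q$ up to and across this ellipse, and
$$
\dot q=zw,\qquad\dot z=(\nu,w),\qquad\dot w=-z\nabla V+v\,(v,-u). \tag{5.1}
$$
Every point of the equator with $w=0$ is an equilibrium. Up to a constant factor, $W(\gamma;iw)$ is a real integral for the potential $-V$, so we may change the sign of $V$ when convenient.

Write $\nabla V=z^{2m-2}G(q)$, where $m\ge1$ and $G$ is analytic and not identically zero on the ellipse. If $m\ge2$, then $V-\text{const}$ is divisible by $z^{2m}$, so $G$ is parallel to $\nu$ on the ellipse.

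Fix a generic point $q^0$ of the ellipse, with unit tangent $\mathbf t$. Write
$$
G(q^0)=ge,\qquad g\neq0,\qquad e=(\cos\theta_0,\sin\theta_0),\qquad e^\perp=(-\sin\theta_0,\cos\theta_0).
$$
Use $z$ and $\tau=(\mathbf t,q-q^0)$ as coordinates on the sphere, so that $q=q^0+O(|\tau|+z^2)$. With $w=w_1e+w_2e^\perp$, system (5.1) becomes
$$
\begin{aligned}
\dot z&=(\nu,e)w_1+(\nu,e^\perp)w_2, &\qquad \dot w_1&=-z^{2m-1}(G,e)+vw_2,\\
\dot\tau&=z\,(\mathbf t,w), & \dot w_2&=-z^{2m-1}(G,e^\perp)-vw_1,
\end{aligned}
$$
where $v=w_1\sin\theta_0+w_2\cos\theta_0$.

We use the standard passage to a quasi-homogeneous principal part [11]. Give positive weights to $z,w_1,w_2,\tau$. The lowest-weight part of the Taylor series of $W$ is a nonzero polynomial integral of the lowest-weight part of the vector field. It vanishes at $w_1=w_2=0$, and hence on the brake orbits of that truncated field.

In each case below, the coefficients of the truncated field do not involve $\tau$. Its set of brake orbits is thus invariant under shifts of $\tau$. Expanding in powers of $\tau$, we obtain a nonzero quasi-homogeneous polynomial $\Pi(z,w_1,w_2)$ that vanishes on these orbits. We show that this is impossible. By analyticity, the following three cases cover all possibilities.

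*Case 1: neither $(\nu,G)$ nor $G_2$ vanishes identically on the ellipse.* This includes all $m\ge2$. Here $\kappa=(\nu(q^0),e)\ne0$ and $\sin\theta_0\ne0$, and we may assume $\kappa g>0$. With weights $1,\,m,\,m+1,\,2$ for $z,w_1,w_2,\tau$, the truncated system is
$$
\dot z=\kappa w_1,\qquad\dot w_1=-gz^{2m-1},\qquad\dot w_2=-w_1^2\sin\theta_0,\qquad\dot\tau=(\mathbf t,e)\,zw_1 .
$$
All nontrivial orbits in the $(z,w_1)$-plane are closed and cross $w_1=0$. Over each period, $w_2$ changes by a nonzero amount. So above every point $(z,w_1)\ne0$, the brake orbits contain infinitely many values of $w_2$. Hence $\Pi=0$.

*Case 2: $m=1$ and $(\nu,G)\equiv0$ on the ellipse.* Now $e$ is tangent to the ellipse, $\kappa'=(\nu(q^0),e^\perp)\ne0$ and $\sin\theta_0\ne0$. With weights $4,3,5,6$ the truncated system is
$$
\dot z=\kappa'w_2,\qquad\dot w_1=-gz,\qquad\dot w_2=-w_1^2\sin\theta_0,\qquad\dot\tau=\pm zw_1 .
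$$
The function $y=g\kappa'w_1\sin\theta_0$ satisfies $\dddot y=y^2$, and $y,\dot y,\ddot y$ are nonzero multiples of $w_1,z,w_2$.

Consider the brake orbit with $y(0)=\ddot y(0)=0$ and $\dot y(0)=1$. For small $t>0$, make the usual Emden–Fowler substitution
$$
\sigma_1=\dot y\,y^{-4/3},\qquad\sigma_2=\ddot y\,y^{-5/3},\qquad ds=y^{1/3}dt .
$$
It gives
$$
\sigma_1'=\sigma_2-\tfrac43\sigma_1^2,\qquad\sigma_2'=1-\tfrac53\sigma_1\sigma_2 .
$$
The orbit is nonconstant and stays in the forward-invariant quadrant $\sigma_1,\sigma_2>0$. Eliminating $\sigma_2$,
$$
\sigma_1''+\tfrac{13}3\sigma_1\sigma_1'+\tfrac{20}9\sigma_1^3-1=0 .
$$
The function $\frac12\sigma_1'^2+\frac59\sigma_1^4-\sigma_1$ does not increase along the orbit. By LaSalle's principle, the orbit tends to the equilibrium with $\sigma_1^3=9/20$.

The characteristic polynomial at this equilibrium has discriminant $\frac19(169-240)\sigma_1^2<0$, so it is a focus. The orbit therefore meets every line through the focus infinitely often, and lies on no algebraic curve. But $\Pi$ is a power of $y$ times a polynomial in $\sigma_1,\sigma_2$ that vanishes on this orbit. Hence $\Pi=0$.

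*Case 3: $m=1$ and $\partial V/\partial q_2\equiv0$ on the ellipse.* Take $e=(1,0)$, so that $w_1=u$ and $\kappa=\nu_1(q^0)\ne0$. Again assume $\kappa g>0$.

Suppose first that $\partial V/\partial q_2$ vanishes identically. Then $v=0$ is invariant, and the brake orbits fill an open subset of this hypersurface. So $W(\gamma;u,0)=0$ for all $u$ and all $\gamma$ in an open set. By Lemma 2, the leading term of $W$ is determined by its restriction to $v=0$. It would therefore be zero, a contradiction.

Otherwise $\partial V/\partial q_2=z^{2l}k(q)$, with $l\ge1$ and $k_0=k(q^0)\ne0$. The operator $\kappa u\,\partial_z-gz\,\partial_u$ is invertible on forms of odd degree. So there is a unique form $S(z,u)$ of degree $2l+1$ with
$$
(\kappa u\,\partial_z-gz\,\partial_u)S=-k_0z^{2l+1},
$$
and $S$ is odd in $u$. Replace the coordinate $w_2=v$ by $w_2=v-S$; the set $\omega=0$ is still $u=w_2=0$. With weights $1,\,1,\,2l+2,\,2$ the truncated system is
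$$
\dot z=\kappa u,\qquad\dot u=-gz,\qquad\dot w_2=-uS,\qquad\dot\tau=(\mathbf t,e)\,zu .
$$
Over one period of the oscillator,
$$
\kappa\oint uS\,dt=\oint\dot zS\,dt=-\oint z\dot S\,dt=k_0\oint z^{2l+2}dt\ne0 .
$$
So $w_2$ drifts, and $\Pi=0$ as in Case 1. ∎

## 6 Conclusion

Together with the principal-axis case of [15], Proposition 2 settles the Bertrand–Darboux problem for the Suslov system with any inertia tensor. For an unbalanced body the four planar separable families give way to the single family (3.3), which exists only under the Hess condition.

In arbitrary degree, the classification is complete for all non-resonant unbalanced bodies with any smooth potential. It is also complete for all unbalanced bodies with an analytic potential $V(\gamma_1,\gamma_2)$ on the sphere.

We have not decided whether a resonant body can have an integral of degree three or more for a potential outside the family (3.3). On the whole sphere, such a potential would have to satisfy both conditions of Proposition 4.
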